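# Exact Finite-Size Exponents and the Superradiant Threshold of the Quantum Rabi Model with Oscillator Dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** At infinite qubit-to-oscillator frequency ratio $\eta$, the open quantum Rabi model decouples into two spin sectors, in which oscillator dephasing produces a cascade of instabilities. We determine how the steady state of the full model behaves as $\eta$ grows. For every coupling and every real $k>0$, we prove that $\langle(\hat n+1)^k\rangle=\eta^{\max(k-\zeta,0)+o(1)}$, where $\zeta$ is the median of $1$ and two explicitly characterized sector exponents. The mean occupation stays bounded well beyond the second-order instability. It becomes macroscopic at a new critical coupling $g_*$, for which we give an exact equation, and its onset there is linear. The previously predicted full polarization of the qubit fails above $g_*$. The proofs use the positivity of the matrix-valued Husimi function and involve no truncation of the master equation.

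---

One qubit coupled to one oscillator suffices for a phase transition if the ratio $\eta$ of their frequencies plays the role of the system size. This holds for the ground state of the Rabi model [1] and for its steady state under damping [2]. In the open model, the limits of long time and large $\eta$ need not commute. Li *et al.* [3] showed that rare, dissipation-induced spin flips fix the weights of the two spin sectors, and that in the anisotropic model they can trap the system in the inverted normal state. Recent work treats two-photon processes [4] and qubit decoherence [5,6] by semiclassical and numerical methods.

Kang, Zhang, Brown, and Barthel [7] added oscillator dephasing. For the decoupled sectors at $\eta=\infty$, they found that bosonic moments become unstable one after another, the higher orders first. They also predicted that $\langle\hat\sigma^z\rangle\to1$ at all couplings beyond the second-order instability. Their analysis does not give the growth of the moments with $\eta$ or the coupling at which the occupation becomes macroscopic, and they left the universal properties of the transition open.

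In this work, we obtain the finite-size exponents of all occupation moments of the full model at all couplings, and we locate the onset of macroscopic occupation. We borrow two ideas from classical multiplicative noise: power-law tails are governed by moment Lyapunov exponents [8,9,10], and bifurcations by the ordinary Lyapunov exponent [10,11]. Power laws in other open quantum systems are discussed in Ref. [12]. The new step is to control the exchange of probability between two sectors whose weights can differ by powers of $\eta$.

***Model.*** — In units of the oscillator frequency,

$$
\hat H=\frac\eta2\hat\sigma^z+\frac{g\sqrt\eta}{2}\hat\sigma^x(\hat a+\hat a^\dagger)+\hat n,\qquad
\mathcal L=-i[\hat H,\cdot\,]+\kappa_1\mathcal D[\hat a]+\kappa_2\mathcal D[\hat n], \tag{1}
$$

with $\mathcal D[\hat L](\hat\rho)=\hat L\hat\rho\hat L^\dagger-\frac12\{\hat L^\dagger\hat L,\hat\rho\}$. In the notation of Ref. [7], $\kappa_1=\kappa(1-\gamma)$ and $\kappa_2=\kappa\gamma$.

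We fix $g,\kappa_1,\kappa_2>0$. Brackets $\langle\cdot\rangle$ refer to any steady state $\hat\rho$ at finite $\eta$, so the long-time limit is taken first. We write $X\lesssim Y$ if $X\le CY$ for large $\eta$ with $C$ independent of $\eta$, and $X\asymp Y$ if also $Y\lesssim X$.

***Soft-mode limit and sector exponents.*** — At $\eta=\infty$, the sector $\hat\sigma^z=s$ (with $s=+1$ for $\uparrow$ and $s=-1$ for $\downarrow$) has the Hamiltonian $\hat n+sg^2(\hat a+\hat a^\dagger)^2/4$ and unchanged dissipators [2,7]. Call its Liouvillian $\mathcal L_s$. In the phase-space coordinates $(x,p)=(r\cos\theta,r\sin\theta)$, the adjoint $\mathcal L_s^\dagger$ acts on Weyl symbols as $\mathcal K_s+\frac{\kappa_1}4\nabla^2$, where

$$
\mathcal K_s=p\,\partial_x-(1+sg^2)x\,\partial_p-\frac{\kappa_1}2r\partial_r+\frac{\kappa_2}2\partial_\theta^2 . \tag{2}
$$

For every real $q$, this operator has a positive homogeneous eigenfunction,

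$$
\mathcal K_sU_{s,q}=\Lambda_s(q)U_{s,q},\qquad U_{s,q}=r^q\phi_{s,q}(\theta). \tag{3}
$$

The eigenvalue $\Lambda_s(q)$ is the moment Lyapunov exponent. We define the sector exponents

$$
\nu_s:=\sup\{k\ge0:\Lambda_s(2k)\le0\}\in[0,\infty]. \tag{4}
$$

Appendix A establishes their properties. First, $\nu_s=\infty$ exactly for $g\le\sqrt{\kappa_1}$. Second, $\nu_s-1$ has the sign of $g_s-g$, where

$$
g_s^2=\frac{\kappa_1}{\kappa_2}\left[s+\sqrt{1+\frac{\kappa_2}{2\kappa_1}\big(4+(\kappa_1+2\kappa_2)^2\big)}\,\right]. \tag{5}
$$

The couplings $\sqrt{\kappa_1}$, $g_\downarrow$, and $g_\uparrow$ are the boundaries $g_c^\infty$, $g_c^{(2)}$, and $g^{(2)}_{c,\uparrow}$ of Ref. [7].

Third, $\nu_s=0$ exactly when the Lyapunov exponent $\lambda_s:=\Lambda_s'(0)$ is nonnegative. It is given by

$$
\lambda_s=-\frac{\kappa_1}2+\kappa_2\frac{\sum_{m\ge0}m\,w_m}{\sum_{m\ge0}w_m},\qquad
w_m=\prod_{j=1}^m\frac{2j-1}{2j}\,\frac{g^4}{4j^2\kappa_2^2+(2+sg^2)^2}. \tag{6}
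$$

One always has $\lambda_\uparrow<\lambda_\downarrow$. The function $\lambda_\uparrow(g)$ has a positive derivative and exactly one zero, which we call $g_*$. It obeys $g_*>g_\uparrow$ and

$$
g_*^2>\frac{2\kappa_1}{\kappa_2}\Big(1+\sqrt{1+\kappa_2/\kappa_1}\Big). \tag{7}
$$

***Finite-size exponents and the transition.*** — Our main result concerns the full model (1) and is proved in Appendices B–F.

**Theorem.** *Let $\zeta:=\operatorname{median}\{\nu_\downarrow,1,\nu_\uparrow\}$.*

*(i) For every real $k>0$,*

$$
\lim_{\eta\to\infty}\frac{\ln\langle(\hat n+1)^k\rangle}{\ln\eta}=\max(k-\zeta,0). \tag{8}
$$

*Moments with $k<\zeta$ are bounded.*

*(ii) The mean $\langle\hat n\rangle$ is bounded for all $g<g_\uparrow$. For $g_\downarrow<g<g_\uparrow$ and $k>1$, one has $\langle\hat n^k\rangle\asymp\eta^{k-1}$.*

*(iii) For $g<g_*$, $\langle\hat n\rangle/\eta\to0$. For $g>g_*$, $\langle\hat n^k\rangle\asymp\eta^k$ for all $k>0$. There is a constant $C$ such that, for all $g$ slightly above $g_*$,*

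$$
\frac{g-g_*}{C}\le\liminf_{\eta\to\infty}\frac{\langle\hat n\rangle}\eta\le\limsup_{\eta\to\infty}\frac{\langle\hat n\rangle}\eta\le C(g-g_*). \tag{9}
$$

*(iv) If $g=g_\downarrow$ or $\nu_\downarrow<\min(1,\nu_\uparrow)$, then $\langle\hat\sigma^z\rangle\to1$. If $g>g_*$, then $\limsup|\langle\hat\sigma^z\rangle|<1$.*

There are thus five regimes.

| Coupling | $\zeta$ | $\langle\hat n+1\rangle$ |
|---|---|---|
| $g\le\sqrt{\kappa_1}$ | $\infty$ | bounded |
| $\sqrt{\kappa_1}<g<g_\downarrow$ | $\min_s\nu_s>1$ | bounded |
| $g_\downarrow\le g<g_\uparrow$ | $1$ | bounded |
| $g_\uparrow\le g\le g_*$ | $\max_s\nu_s\le1$ | $\eta^{1-\zeta+o(1)}$ |
| $g>g_*$ | $0$ | $\asymp\eta$ |

For $k>1$, Eq. (8) shows that the cascade of Ref. [7] survives in the full model, and it supplies the divergence exponents. For $k=1$ the outcome is different: the instability of $\mathcal L_\downarrow$ at $g_\downarrow$ does not make $\langle\hat n\rangle$ diverge. This accounts for the saturation of $\langle\hat n\rangle$ that Ref. [7] observed numerically at $g=g_\downarrow$. Moreover, by Eq. (7), sufficiently weak but nonzero dephasing removes the macroscopic occupation at any fixed $g$ and $\kappa_1$.

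The median has a simple heuristic interpretation, which the proof does not rely on. In sector $s$, the probability of an occupation above $n$ falls as $n^{-\nu_s}$, up to a cutoff $n\sim\eta$. Dephasing flips the qubit at a rate $\sim n/\eta$, so the sector lives for a time $\eta^{\min(\nu_s,1)}$. If both $\nu_s$ exceed $1$, the lifetimes are comparable and the heavier tail dominates. Otherwise, each cycle through the two sectors contains a short macroscopic burst, and the longer-lived sector sets the waiting time $\eta^\zeta$ between bursts.

***Qubit polarization.*** — The condition for $\langle\hat\sigma^z\rangle\to1$ in part (iv) holds throughout $g_\downarrow\le g\le g_\uparrow$. It also holds whenever $\lambda_\uparrow<0\le\lambda_\downarrow$, in particular just below $g_*$. In these ranges the theorem confirms the prediction of Ref. [7].

The failure above $g_*$ follows from part (iii) and an exact inequality. With $J:=g\sqrt{\eta/2}$, we have $\mathcal L^\dagger(\hat n)=-\kappa_1\hat n-J\hat\sigma^x\hat p$. For either projector $\hat P_s=|s\rangle\langle s|$, the Cauchy–Schwarz inequality gives $\langle\hat\sigma^x\hat p\rangle^2\le4\langle\hat P_s\rangle\langle\hat p^2\rangle$. Since $\hat p^2\le2\hat n+1$, stationarity implies

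$$
1-|\langle\hat\sigma^z\rangle|\ge\frac{\kappa_1^2\langle\hat n\rangle^2}{g^2\eta\,(2\langle\hat n\rangle+1)}. \tag{10}
$$

Macroscopic occupation therefore excludes full polarization.

***Discussion and outlook.*** — The steady state of the dephased Rabi model has continuously varying finite-size exponents, separated by a plateau at $\zeta=1$. The onset of macroscopic occupation is decided by the inverted sector, which is stable at every coupling in the absence of dephasing.

Several questions remain open. Equation (8) leaves subpolynomial factors undetermined, including at $g=g_*$ itself. We have not proved $\nu_\downarrow<\nu_\uparrow$ on all of $(g_\uparrow,g_*)$; parts (i)–(iii) do not depend on this ordering. We use "superradiant" only to mean macroscopic occupation and make no claim about the Liouvillian gap. The method requires the coupling to be linear in $\hat a$ and $\hat a^\dagger$, so the anisotropic model is a natural next case.

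## Appendix A: Moment Lyapunov exponents and the threshold $g_*$

On functions $r^q\phi(\theta)$, the operator $\mathcal K_s$ acts as

$$
\frac{\kappa_2}2\partial_\theta^2-\Big(\omega+\frac{sg^2}2\cos2\theta\Big)\partial_\theta+qV(\theta),
$$

with $\omega=1+sg^2/2$ and $V=-(\kappa_1+sg^2\sin2\theta)/2$. This elliptic operator on the circle has a simple principal eigenvalue $\Lambda_s(q)$, analytic in $q$, with positive left and right eigenfunctions. By the Feynman–Kac formula,

$$
\Lambda_s(q)=\lim_{t\to\infty}t^{-1}\ln\mathbb E\exp\Big(q\int_0^tV(\theta_{t'})\,dt'\Big),
$$

where $\theta_t$ is the diffusion generated at $q=0$. Hence $\Lambda_s$ is convex and $\Lambda_s(0)=0$.

Confining $\theta_t$ to a small interval around an extremum of $V$ costs an exponential rate independent of $q$. So $\Lambda_s(q)/q\to(\pm g^2-\kappa_1)/2$ as $q\to\pm\infty$. Being analytic and not linear, $\Lambda_s$ is strictly convex. On $q>0$, the ratio $\Lambda_s(q)/q$ thus increases strictly from $\lambda_s$ to $(g^2-\kappa_1)/2$, and it has the sign of $q-2\nu_s$. This proves the criteria for $\nu_s=0$ and $\nu_s=\infty$.

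Normalize $\phi_{s,q}$ to have mean one. Then $y_{s,q}:=q^{-1}\ln U_{s,q}$ extends to $q=0$ and equals $\ln r$ plus a smooth function of $\theta$. It satisfies

$$
\mathcal K_sy+\frac{q\kappa_2}2(\partial_\theta y)^2=\frac{\Lambda_s(q)}q, \tag{A1}
$$

where $\Lambda_s(q)/q$ means $\lambda_s$ at $q=0$, here and below.

For $q=2$, the quadratic forms are invariant under $\mathcal K_s$ and contain the positive function $r^2$. They therefore contain $U_{s,2}$. The characteristic equation of this $3\times3$ block shows that $M=\Lambda_s(2)+\kappa_1$ is the unique positive root of

$$
M\big[(M+2\kappa_2)^2+(2+sg^2)^2\big]=g^4(M+2\kappa_2).
$$

Comparing $M$ with $\kappa_1$ gives Eq. (5).

For $\lambda_s$ we use the classical Bessel-function solution for diffusion in a tilted periodic potential [13]; see Ref. [14] for related Lyapunov formulas. First-order perturbation theory identifies $\lambda_s$ with the stationary mean of $V(\theta_t)$. Write the stationary mean of $e^{2im\theta}$ as $(-is)^md_m$. Then $d_0=1$ and

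$$
(2\kappa_2m+2i\omega)d_m=\frac{g^2}2(d_{m-1}-d_{m+1})\qquad(m\ge1).
$$

The bounded solution is $d_m=I_{m+i\xi}(z)/I_{i\xi}(z)$, with $\xi=\omega/\kappa_2$ and $z=g^2/(2\kappa_2)$. Hence

$$
\lambda_s+\frac{\kappa_1}2=\frac{g^2}2\operatorname{Re}d_1=\frac{\kappa_2}2\,z\,\partial_z\ln|I_{i\xi}(z)|^2 .
$$

The product formula [15]

$$
|I_{i\xi}(z)|^2=\sum_{m\ge0}\binom{2m}m\frac{(z/2)^{2m}}{|\Gamma(m+1+i\xi)|^2}
$$

now yields Eq. (6).

Under a variation that increases every ratio $w_m/w_{m-1}$, the mean of $m$ has derivative $\operatorname{Cov}(m,\partial\ln w_m)>0$. This gives both $\lambda_\uparrow<\lambda_\downarrow$ and $\partial_g\lambda_\uparrow>0$. As $g\to0$, $\lambda_\uparrow\to-\kappa_1/2$. As $g\to\infty$, $w_m$ tends to the nonsummable sequence $\binom{2m}m4^{-m}$, so $\lambda_\uparrow\to\infty$. Thus $g_*$ exists and is unique. It exceeds $g_\uparrow$ because $\nu_\uparrow(g_*)=0$.

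Finally, dropping $4j^2\kappa_2^2$ in Eq. (6) for $s=\uparrow$ increases the mean of $m$ to $g^4/[8(1+g^2)]$. This proves Eq. (7).

## Appendix B: Exact equation for the Husimi function

Put $\varepsilon=\eta^{-1/2}$ and $R=\sqrt{1+r^2}$. Let $\chi(r)$ be smooth and nondecreasing, with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$.

For coherent states with $\alpha=(x+ip)/\sqrt2$, the Husimi function $Q=\langle\alpha|\hat\rho|\alpha\rangle/2\pi$ is a positive semidefinite $2\times2$ matrix at each point. For $F=f_0+\mathbf f\cdot\boldsymbol\sigma$, let $E[F]=\int\operatorname{tr}(QF)\,dx\,dp$. This is the expectation value of the operator with antinormal symbol $F$.

The rules $\hat a^\dagger\hat\rho\mapsto\alpha^*Q$ and $\hat a\hat\rho\mapsto(\alpha+\partial_{\alpha^*})Q$, together with their adjoints, turn stationarity into $E[\mathcal AF]=0$ for compactly supported $F$. Here

$$
\mathcal AF=\mathcal Gf_0-J\mathbf e_x\!\cdot\partial_p\mathbf f+\big(\mathcal G\mathbf f-\mathbf B\times\mathbf f-J\mathbf e_x\partial_pf_0+J\mathbf e_x\times\partial_x\mathbf f\big)\cdot\boldsymbol\sigma, \tag{B1}
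$$

$$
\mathbf B=(2Jx,0,\eta),\qquad \mathcal G=-\partial_\theta-\frac{\kappa_1}2r\partial_r+\frac{\kappa_2}2\partial_\theta^2+\frac{\kappa_1}2\nabla^2 .
$$

**Confinement.** Take a radial scalar $F$ with $F'=[1-\chi(r/a)]r^{2k-1}$ and integer $k\ge1$. It is constant at large $r$, and

$$
\mathcal AF\le[1-\chi(r/a)]\,r^{2k-2}\big(\kappa_1k+Jr-\kappa_1r^2/2\big).
$$

Letting $a\to\infty$ shows that all moments of $Q$ are finite. So $E[\mathcal AF]=0$ extends to all $F$ that are polynomially bounded together with their derivatives.

By Hölder's inequality, $X=E[r^{2k}]^{1/2k}$ obeys $X^2\le2JX/\kappa_1+2k$. Choose $k=\lfloor\eta/2\rfloor$ and $A=2+2\sqrt2g/\kappa_1$. Then $\varepsilon X\le A/2$, so

$$
E[r^j;\,\varepsilon r>A]\le(A/\varepsilon)^j4^{-k}\qquad(j\le2k).
$$

All test functions below are polynomially bounded in $r$ and $1/\varepsilon$. We therefore work on the disc $\mathbb D=\{\varepsilon r\le A\}$ and omit additive errors that are exponentially small in $\eta$.

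**Sector measures.** Define $\beta(x)$ by $\tan\beta=\sqrt2g\varepsilon x$, and introduce the frame

$$
\mathbf e_1=(\cos\beta,0,-\sin\beta),\qquad\mathbf e_2=\mathbf e_y,\qquad\mathbf e_3=(\sin\beta,0,\cos\beta).
$$

Then $\mathbf B=B\mathbf e_3$ with $B=\eta/\cos\beta$. The projectors $\Pi_s=(1+s\,\mathbf e_3\cdot\boldsymbol\sigma)/2$ define positive measures and their moments,

$$
\mu_s[f]=\int_{\mathbb D}f\operatorname{tr}(\Pi_sQ)\,dx\,dp,\qquad N_s(q)=\mu_s[R^q].
$$

We write $\mu$ and $N$ for the sums over $s$. A condition inside the bracket restricts the domain of integration.

In the Fock state $|n\rangle$, the Husimi mean of $(r^2/2)^k$ is $\Gamma(n+k+1)/n!$. Therefore

$$
\langle(\hat n+1)^k\rangle\asymp N(2k),\qquad N(q)\le N(q')\lesssim\varepsilon^{q-q'}N(q)\quad(q\le q'). \tag{B2}
$$

Moreover, $\ln N(q)$ is convex. Since $|\beta|\lesssim\varepsilon R$, we also have

$$
\hat P_s\le(1+t)\Pi_s+Ct^{-1}\varepsilon^2R^2\qquad(0<t\le1), \tag{B3}
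$$

and the same holds with $\hat P_s$ and $\Pi_s$ exchanged.

## Appendix C: Decoupling of the sectors with error bounds

Define

$$
\mathcal G_s=\mathcal G-sg^2x\cos\beta\,\partial_p+\frac{sg^2}2\partial_x\partial_p,\qquad
\Gamma=\frac14(\partial_x\beta)^2(\kappa_1+\kappa_2p^2).
$$

From here on, $\Gamma$ denotes this flip rate. For $f\in C^3$, define the pointwise quantities

$$
\|f\|'=\sum_{1\le|j|\le3}R^{|j|}|\partial^jf|,\qquad\|f\|=|f|+\|f\|'.
$$

On $\mathbb D$,

$$
\varepsilon^2p^2\lesssim\Gamma\lesssim\varepsilon^2R^2,\qquad
\mathcal G_sf=\mathcal K_sf+O\big(\varepsilon^2R^3|\nabla f|+R^{-2}\|f\|'\big). \tag{C1}
$$

**Lemma 1.** *Uniformly in $f$ and $0<t\le1$,*

$$
\big|\mu_s[\mathcal G_sf-\Gamma f]+\mu_{-s}[\Gamma f]\big|\lesssim t\,\mu_s\big[R^{-2}\|f\|'\big]+t^{-1}\varepsilon^2\mu\big[\|f\|\big]. \tag{C2}
$$

The essential point is that the opposite sector enters the error only at order $\varepsilon^2$. We take $t=1$ unless stated otherwise.

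*Proof.* We use a perturbed test function [16]. Let $F=f_0+(u\mathbf e_1+v\mathbf e_2+h\mathbf e_3)\cdot\boldsymbol\sigma$, and put

$$
\mathcal Th=h\,\mathcal G\beta+\kappa_1\nabla h\cdot\nabla\beta+\kappa_2\,\partial_\theta h\,\partial_\theta\beta .
$$

Using $\partial_\beta\mathbf e_3=\mathbf e_1$ and $\partial_\beta\mathbf e_1=-\mathbf e_3$, Eq. (B1) becomes $\mathcal AF=a_0+\sum_ia_i\mathbf e_i\cdot\boldsymbol\sigma$, with

$$
\begin{aligned}
a_0&=\mathcal Gf_0-J\sin\beta\,\partial_ph-J\cos\beta\,\partial_pu,\\
a_1&=Bv+\mathcal Th-J\cos\beta\,\partial_pf_0+(\mathcal G-2\Gamma)u-J\sin\beta\,\partial_xv,\\
a_2&=-Bu-J\partial_x(h\cos\beta)+\mathcal Gv+J\partial_x(u\sin\beta),\\
a_3&=(\mathcal G-2\Gamma)h-J\sin\beta\,\partial_pf_0+J\cos\beta\,\partial_xv-\mathcal Tu .
\end{aligned}
$$

We cancel the first three terms of $a_1$ and the first two of $a_2$ by choosing

$$
u=-\frac JB\partial_x(h\cos\beta),\qquad v=\frac1B\big(J\cos\beta\,\partial_pf_0-\mathcal Th\big). \tag{C3}
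$$

Now set $f_0=f/2$ and $h=sf/2$. The sector values $f_{s'}=f_0+s'h$ are then $f$ for $s'=s$ and $0$ for $s'=-s$.

On $\mathbb D$, both $\beta$ and $\mathcal G\beta$ are $O(\varepsilon R)$, and $1-\cos\beta=O(\varepsilon^2R^2)$. Each derivative improves these bounds by a factor $R^{-1}$. Also, $J\sin\beta=g^2x\cos\beta$ and $J^2/B=(g^2/2)\cos\beta$.

It follows that $R^{|j|}\partial^ju$ and $R^{|j|}\partial^jv$ for $|j|\le2$, and hence the off-diagonal coefficients $a_1$ and $a_2$, are

$$
O\big(\varepsilon R^{-1}\|f\|'+\varepsilon^3R\|f\|\big).
$$

For the diagonal, $\mathcal Tu=O(\varepsilon^2\|f\|)$ and

$$
J\cos\beta\,(s'\partial_xv-\partial_pu)=\frac{s'g^2}2\partial_x\partial_pf_{s'}+O(\varepsilon^2\|f\|).
$$

The diagonal entries of $\mathcal AF$ are therefore

$$
a_0+s'a_3=\mathcal G_{s'}f_{s'}+\Gamma(f_{-s'}-f_{s'})+O(\varepsilon^2\|f\|).
$$

An off-diagonal Hermitian matrix of norm $\varepsilon/R$ lies between $\pm(tR^{-2}\Pi_s+t^{-1}\varepsilon^2\Pi_{-s})$, and $\varepsilon^3R\lesssim\varepsilon^2$. Since $Q\ge0$, the identity $E[\mathcal AF]=0$ gives Eq. (C2). ∎

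**Sector moments.** Suppose $q>0$ and $\Lambda_s(q)\ne0$. Lemma 1 with $f=\chi U_{s,q}$ gives $N_s(q)\lesssim N_s(q-2)+\varepsilon^2N(q+2)$. The part of $N_s(q-2)$ beyond a large fixed radius $r_0$ can be absorbed on the left, so

$$
N_s(q)\lesssim\mu_s[r\le r_0]+\varepsilon^2N(q+2). \tag{C4}
$$

**Balance of flips.** Take $f_0=0$ and $h=1$ in Eq. (C3). Then $u=O(\varepsilon^3R)$ depends only on $x$, and

$$
v=-\sqrt2g\varepsilon^3\big[p-(\kappa_1+\kappa_2)x/2\big]+O(\varepsilon^5R^3).
$$

Thus $a_0=0$, the coefficients $a_1$ and $a_2$ are $O(\varepsilon^3R)$, and

$$
a_3=-\frac{g^2\varepsilon^2}2\big[\kappa_1+\kappa_2(2p^2-1)\big]+O(\varepsilon^4R^4).
$$

The bracket is the antinormal symbol of $\hat T=\kappa_1+2\kappa_2\hat p^2\ge\kappa_1$. As $\mathbf e_3=\mathbf e_z+O(\varepsilon R)$, we obtain $|\langle\hat\sigma^z\hat T\rangle|\lesssim\varepsilon N(3)$. This is the rate balance of Ref. [7], now with an error bound.

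Insert $1=2\hat P_s-s\hat\sigma^z$ into $\langle\hat T\rangle\ge\kappa_1$ and use Eqs. (B2) and (B3). For either $s$, this gives

$$
1\lesssim N_s(2)+\varepsilon N(3). \tag{C5}
$$

## Appendix D: Lower bounds from an unstable sector

**Lemma 2.** *Suppose that $q\ge0$ and $\Lambda_s(q)/q>0$, or that $q=2$ and $\Lambda_s(2)=0$. Along a sequence $\eta\to\infty$, let $Z(\eta)$ satisfy*

$$
N_s(q)+\varepsilon^2N(2)\lesssim Z,\qquad\varepsilon^2/Z\to0 .
$$

*Then $\mu_s[r\le r_0]/Z\to0$ for every $r_0$.*

*Proof.* **(a) Limit states.** By Eq. (B3), the oscillator operators $\langle s|\hat\rho|s\rangle/Z$ have bounded trace. Every subsequence has a further subsequence that converges weak-$*$ to a positive trace-class operator $\hat\rho_\infty$. The Husimi functions then converge pointwise and boundedly.

By Eq. (B3) with arbitrarily small $t$, the measures $\mu_s/Z$ converge on bounded sets to the Husimi measure $\mu_\infty$ of $\hat\rho_\infty$. Fatou's lemma gives $\mu_\infty[R^q]<\infty$. It suffices to show that $\hat\rho_\infty=0$.

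Divide Eq. (C2) by $Z$, let $\eta\to\infty$, and then let $t\to0$. For compactly supported $f$, this gives

$$
\mu_\infty[\mathcal G_s^0f]=0,\qquad\mathcal G_s^0=\mathcal K_s+\frac{\kappa_1}2\nabla^2+\frac{sg^2}2\partial_x\partial_p . \tag{D1}
$$

Here $\mathcal G_s^0=e^{-\nabla^2/4}(\mathcal K_s+\frac{\kappa_1}4\nabla^2)e^{\nabla^2/4}$ is $\mathcal L_s^\dagger$ acting on antinormal symbols. Equation (D1) extends to all $f$ with $\|f\|'\lesssim R^q$: cut off the support of $f$ (for $q=0$, first its values) and use dominated convergence.

**(b) If $\Lambda_s(q)/q>0$, all moments of $\mu_\infty$ are finite.** Let $y=y_{s,q}$. For $K>0$ and $0<\ell<1$, define $\Phi$ by

$$
\Phi(0)=0,\qquad\Phi'(y)=e^{qy}(e^{-y}+\ell)^{-K}.
$$

Then $\Phi''\ge q\Phi'$, so Eq. (A1) gives $\mathcal K_s\Phi(y)\ge[\Lambda_s(q)/q]\,\Phi'(y)$. For $r\ge1$, we also have $\|\Phi(y)\|'\le C_K\Phi'(y)$, uniformly in $\ell$.

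The function $f=\chi\Phi(y)$ is admissible in Eq. (D1) for each $\ell>0$. Outside a radius $r_K$, it satisfies $\mathcal G_s^0f\ge\Phi'/C_K$. Inside, $|\mathcal G_s^0f|\le C_K$. Neither $r_K$ nor $C_K$ depends on $\ell$. Thus $\mu_\infty[\Phi';r>r_K]$ is bounded uniformly in $\ell$, and $\ell\to0$ gives $\mu_\infty[R^{q+K}]<\infty$.

**(c) If $\hat\rho_\infty\neq0$ and $\mu_\infty[R^{2k}]<\infty$ for an integer $k\ge1$, then $\Lambda_s(2k)<0$.** Put

$$
m_j(x,p)=\operatorname{Tr}\big[\hat\rho_\infty(p\hat x+x\hat p)^j\big].
$$

For even $j$, this homogeneous polynomial is positive at $r>0$. The operator in the trace has the Weyl symbol $(px'+xp')^j$. On functions of $px'+xp'$, the operator (2) acts identically in the primed and unprimed variables. Equation (D1) therefore gives

$$
\mathcal K_sm_{2k}=-\frac{\kappa_1}2k(2k-1)\,r^2m_{2k-2}<0 .
$$

Pairing this on the unit circle with the positive left eigenfunction shows that $\Lambda_s(2k)<0$.

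In the first case of the lemma, (b) allows arbitrarily large $k$ in (c), whereas $\Lambda_s(2k)>0$ for $2k>q$. In the second case, take $k=1$. Either way, $\hat\rho_\infty=0$. ∎

As a consequence,

$$
N_s(q)\lesssim\varepsilon^2N(q+2)\qquad\text{for }q>2\nu_s. \tag{D2}
$$

Indeed, suppose that $\varepsilon^2N(q+2)/N_s(q)\to0$ along a sequence. Lemma 2 then applies with $Z=N_s(q)$, and its conclusion contradicts Eq. (C4).

## Appendix E: Upper bounds from a stable sector

Let $M_q(a)=\mu[R^q;r\le a]$. The next lemma prevents probability from accumulating in the nonlinear region $r\sim1/\varepsilon$.

**Lemma 3.** *For fixed $q\ge0$ and $L>1$, one has $M_q(La)\lesssim M_q(a)$, uniformly in all sufficiently large $a$. For fixed $\delta>0$,*

$$
N(q)\lesssim M_q(\delta/\varepsilon),\qquad N(2)\lesssim1+\mu[p^2;r\le\delta/\varepsilon]. \tag{E1}
$$

*Proof.* Let $W=r^{-K}\exp(b\sqrt K\cos2\theta)$ with $b^2=g^4/(8\kappa_1\kappa_2)$. In both sectors,

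$$
\frac{\mathcal G_sW}W\ge K\Big[\frac{\kappa_1}2-\frac{g^2}2|\sin2\theta|+2\kappa_2b^2\sin^22\theta\Big]-C\sqrt K-\frac{C_K}{r^2}.
$$

The bracket is at least $\kappa_1/4$. Fix $K$ so large that $\mathcal G_sW\ge W$ at large $r$.

Sum Eq. (C2) over $s$ with $f=\chi(2r/a)W$. The flip terms cancel, and for large $a$ and $\eta$ the errors on $r\ge a$ are absorbed. We obtain

$$
\mu[W;r\ge a]\lesssim a^{-K}\mu[a/2\le r\le a].
$$

This proves the first claim, and hence the first bound in Eq. (E1).

For the second bound, put $a=\delta/\varepsilon$ and $\tilde\chi=1-\chi(2r/a)$. The function $f=\tilde\chi p^2$ satisfies

$$
\mathcal G_sf\ge\tilde\chi\,(\kappa_2x^2-C|xp|)-Cp^2\mathbf 1_{r\le a}-C .
$$

Sum Eq. (C2) over $s$ again. The errors are $O(1)$, so $\mu[\tilde\chi x^2]\lesssim1+\mu[p^2;r\le a]$. This bounds $M_2(a/2)$, and therefore $N(2)$. ∎

**Lemma 4.** *(a) If $q>0$ and $\Lambda_s(q)<0$ for both $s$, then $N(q)\lesssim1$. (b) If $0<q\le2$ and $\Lambda_s(q)<0$ for at least one $s$, then $N(2)\lesssim\varepsilon^{q-2}$.*

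*Proof.* Let $a=\delta/\varepsilon$ with $\delta\le1$. Constants are independent of $\delta$ until $\delta$ is fixed. Write $U_s=U_{s,q}$. Choose $L$ such that $U_s\le a^q/2$ for $r\le a/L$ and $U_s\ge a^q$ for $r\ge La$. With $\Psi(t)=\max(1-t,0)^4$, define

$$
f_s=\chi\,a^q\big[1-\Psi(U_s/a^q)\big].
$$

Then $\|f_s\|\lesssim R^q$, and $f_s=a^q$ for $r\ge La$. Convexity of $\Psi$ gives

$$
\mathcal K_sf_s\le\Lambda_s(q)\,|\Psi'|\,U_s\qquad(r\ge2). \tag{E2}
$$

**(a)** Apply Lemma 1 to $f_s$ in sector $s$, and sum over $s$. The flip terms $\Gamma(f_{-s}-f_s)$ and the nonlinear term in Eq. (C1) vanish for $r\ge La$. Elsewhere they are $O(\delta^2R^q)$. Hence

$$
M_q(a/L)\lesssim1+\delta^2M_q(La)+\mu[R^{q-2};r\le La]+\varepsilon^2N(q).
$$

Use $R^{q-2}\le\delta^2R^q+C_\delta$ and, from Lemma 3, $M_q(La)\lesssim M_q(a/L)$. For small fixed $\delta$, the $\delta^2$ terms are absorbed on the left. Equation (E1) then gives $N(q)\lesssim1+\varepsilon^2N(q)$, which proves (a).

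**(b)** Apply Lemma 1 to $f=a^q-f_s\ge0$ in the stable sector only. Because $q\le2$, the quantities $R^{-2}\|f\|'$ and $\varepsilon^2\|f\|$ are bounded, and so is the contribution of $r\le2$.

For $r\ge2$, the nonlinear term in Eq. (C1) is $O(\delta^2|\Psi'|U_s)$. Since $\Psi\le|\Psi'|$ and $f$ is supported in $r\le La$, the loss term obeys

$$
\Gamma f\lesssim\delta^2R^q(R/a)^{2-q}|\Psi'|\lesssim\delta^2|\Psi'|U_s .
$$

For small fixed $\delta$, both terms are dominated by $\mathcal K_sf\ge|\Lambda_s(q)||\Psi'|U_s$. The gain term $\mu_{-s}[\Gamma f]$ is nonnegative, and we keep it. As $f\ge a^q/16$ on $r\le a/L$,

$$
\mu_s[R^q;r\le a/L]+a^q\mu_{-s}[\Gamma;r\le a/L]\lesssim1 .
$$

With $\Gamma\gtrsim\varepsilon^2p^2$, this implies $\mu[p^2;r\le a/L]\lesssim\varepsilon^{q-2}$. Equation (E1) completes the proof. ∎

## Appendix F: Proof of the theorem

**Part (i).** We first show that $N(q)\lesssim1$ for $0<q<2\zeta$.

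If $\zeta>1$, then $\zeta=\min_s\nu_s$ and Lemma 4(a) applies. If $\zeta\le1$, then $\zeta=\min(1,\max_s\nu_s)$. Increasing $q$ slightly, we may assume that both $\Lambda_s(q)$ are nonzero. Lemma 4(b) and Eq. (B2) give

$$
\varepsilon^2N(q+2)\lesssim\varepsilon^{2-q}N(2)\lesssim1,
$$

and Eq. (C4) bounds $N(q)$. This settles the case $\zeta=\infty$, so let $\zeta<\infty$.

Next we show that

$$
\varepsilon N(q+1)\gtrsim1\qquad\text{for }q>2\zeta. \tag{F1}
$$

If $\zeta<1$, Eq. (D2) holds in both sectors, so $1\lesssim N(q)\lesssim\varepsilon N(q+1)$. If $\zeta\ge1$, then $q>2$ and Eq. (D2) holds in at least one sector $s$. Equation (C5) then gives

$$
1\lesssim N_s(q)+\varepsilon N(3)\lesssim\varepsilon N(q+1).
$$

Let $\tau(q)=\ln N(q)/\ln(1/\varepsilon)$. This function is convex, and by Eq. (B2) its slopes lie asymptotically in $[0,1]$. The two bounds above imply $\tau(2\zeta)\to0$ and $\tau(2\zeta+1)\to1$. Convexity and the slope bound then force $\tau(q)\to\max(q-2\zeta,0)$ for all $q\ge0$. This is Eq. (8).

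**Part (ii).** For $g<g_\uparrow$, Lemma 4(b) with $q=2$ and $s=\uparrow$ gives $N(2)\lesssim1$. If also $g>g_\downarrow$, Eq. (D2) with $q=2$ and $s=\downarrow$, combined with Eq. (C5), gives $N(3)\gtrsim1/\varepsilon$. Equation (B2) and log-convexity yield $N(q)\asymp\varepsilon^{2-q}$ for all $q\ge2$.

**Part (iii).** For $g<g_*$, we have $\nu_\uparrow>0$ and so $\zeta>0$. Part (i) gives $\langle\hat n\rangle/\eta\to0$.

Let $g>g_*$, so that $\lambda_\downarrow>\lambda_\uparrow>0$. Lemma 2 with $q=0$ and $Z=1$ shows that $N(-2)\to0$. The constants in Lemmas 1 and 3 are locally uniform in $g$, and so are those below. Only the $o(1)$ terms are taken at fixed $g$.

*Lower bound.* Sum Lemma 1 over $s$ with $f_s=\chi y_{s,0}$. Both $\|f_s\|'$ and $f_\uparrow-f_\downarrow$ are bounded, so Eq. (A1) gives

$$
\sum_s\lambda_sN_s(0)\lesssim N(-2)+\varepsilon^2N(2).
$$

Hence $\liminf\varepsilon^2N(2)\ge\lambda_\uparrow/C$. Equation (B2) and log-convexity then give $N(q)\asymp\varepsilon^{-q}$ for all $q>0$.

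*Upper bound.* Near $g_*$, $\Lambda_\uparrow(1)$ is bounded below by a positive constant. Let $a=\delta/\varepsilon$ and

$$
Y=\ln a-y_{\uparrow,0}+b\,U_{\uparrow,1}/a .
$$

Choose $L$ large and then $b>0$ small, both independently of $a$, so that $Y\ge1$ for $r\le a/L$ and $Y<0$ for $La\le r\le2La$. Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $\Theta'=1$ on $[1,\infty)$. Define

$$
f=\chi\,\Theta(Y)+(1-\chi)\ln a\qquad(r\le2La),
$$

and $f=0$ beyond. Then $\|f\|'\lesssim1$ and $0\le f\lesssim\ln a$. For $2\le r\le2La$,

$$
\mathcal K_\uparrow f\ge\Theta'(Y)\big[b\,\Lambda_\uparrow(1)\,U_{\uparrow,1}/a-\lambda_\uparrow\big].
$$

Convexity gives $\Theta\le Y\Theta'$. In this range of $r$, the loss term $\Gamma f$ and the nonlinear term in Eq. (C1) are therefore at most

$$
C\delta^2(R/a)^2\big(1+|\ln(R/a)|\big)\Theta'\lesssim\delta^2(R/a)\,\Theta',
$$

and they are absorbed for small $\delta$. All remaining errors, including the region $r\le2$, are $O(N(-2)+\varepsilon^2\ln a)=o(1)$. Lemma 1 in sector $\uparrow$ thus gives

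$$
\mu_\uparrow[R/a;\,r\le a/L]+\mu_\downarrow[\Gamma;\,r\le a/L]\le C\lambda_\uparrow+o(1).
$$

The left side dominates $\varepsilon^2\mu[p^2;r\le a/L]$ up to a constant. Equation (E1) then yields $\limsup\varepsilon^2N(2)\le C\lambda_\uparrow$. Since $\partial_g\lambda_\uparrow>0$ at $g_*$, Eq. (9) follows.

**Part (iv).** If $\nu_\downarrow<\min(1,\nu_\uparrow)$, then $\zeta=\min(1,\nu_\uparrow)$, and we choose $q\in(2\nu_\downarrow,2\zeta)$. If $g=g_\downarrow$, we choose $q=2$. In both cases $N(q)\lesssim1$, by parts (i) and (ii).

Lemma 2 with $Z=1$ gives $\mu_\downarrow[r\le r_0]\to0$, while $\mu_\downarrow[r>r_0]\lesssim r_0^{-q}$. Hence $N_\downarrow(0)\to0$. Since also $\varepsilon^2N(2)\lesssim\varepsilon^q\to0$, Eq. (B3) gives $\langle\hat P_\downarrow\rangle\to0$. The statement for $g>g_*$ follows from part (iii) and Eq. (10). ∎
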